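\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Nb}{\overline{\mathbb N}}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title{Ternary digits and countable scrambled sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05; Secondary: 37B10}
\keywords{scrambled set, Li--Yorke pair, substitution, odometer}

\begin{abstract}
Blanchard, Durand and Maass constructed a minimal system that has an infinite
scrambled set but no uncountable one. We give a one-page proof of their theorem,
based on counting the digits $2$ that precede the first digit $1$ of a $3$--adic
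integer. It applies to their own system and lists all its Li--Yorke pairs. We
also give short proofs of their criteria for a constant--length substitution
system to have Li--Yorke pairs, and to have uncountably many of them.
\end{abstract}

\maketitle

\section{Introduction}

The notion of chaos that goes back to Li and Yorke \cite{LY} asks for
uncountably many orbits, any two of which keep approaching each other and moving
apart. This note is about minimal systems in which one can find infinitely many
such orbits, but never uncountably many.

Throughout, a dynamical system $(X,T)$ is a homeomorphism $T$ of a compact metric
space $(X,\varrho)$. It is \emph{minimal} if no closed invariant set lies
strictly between $\emptyset$ and $X$. A pair $(x,y)$ is \emph{proximal} when
$\liminf_{n\to\infty}\varrho(T^nx,T^ny)=0$, and \emph{asymptotic} when
$\varrho(T^nx,T^ny)\to0$. A \emph{Li--Yorke pair} is a pair with the first
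property and without the second. Following Akin and Auslander (see \cite{BDM}),
it is called \emph{strong} if it is recurrent for $T\times T$. A set is
\emph{scrambled} if any two of its points form a Li--Yorke pair, and
\emph{Li--Yorke chaos} is the presence of an uncountable scrambled set.

Positive entropy implies Li--Yorke chaos \cite{BGKM}, and for maps of graphs a
single Li--Yorke pair is enough \cite{RS}. In general the size of scrambled sets
is much less constrained. A countably infinite compact space can be scrambled as
a whole \cite{HY}, the cardinalities of the maximal scrambled sets can be
prescribed \cite{BHS}, and there is a non--transitive Li--Yorke sensitive system
without Li--Yorke chaos \cite{Ha}. The minimal case was treated by Blanchard,
Durand and Maass. Their main result \cite[Section 4]{BDM} is that \emph{there is
a minimal system of zero entropy, an at most countable--to--one extension of the
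$3$--odometer, which has an infinite scrambled set and no uncountable one}. Their
system is an inverse limit of substitution systems. Their argument, the only one
we know of, uses recognizability and the finiteness of the fibres of a
substitution system over its odometer, and then follows the preimages of a point
through the successive bonding maps, case by case.

We replace this analysis by a formula. Let $f(z)$ be the number of digits $2$
before the first digit $1$ of the $3$--adic integer $z$, and code $z$ by the
sequence $(f(z+k))_{k\in\Z}$. All discontinuities of $f$ lie in one orbit of the
odometer, so essentially one fibre has to be computed. That fibre is a copy of
$\N\cup\{\infty\}$, and it is scrambled. Neither substitutions nor inverse limits
enter the proof.

The ingredients are not new. Closing up the graph of a coding is the standard
semicocycle construction of almost one--to--one extensions \cite{DD}, and it is
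used over the circle in \cite[Section 5]{BDM}. Reading a fixed point of a
substitution from the digits of the index goes back to Cobham \cite{Co}. We apply
this to the rule $a\mapsto a\,0\,(a+1)$, whose truncations are the substitutions
of \cite{BDM}; for substitutions on compact alphabets see \cite{DOP,MRW}. What we
add is the direct computation of the fibres that results.

The other principal results of \cite{BDM} are the criteria for Li--Yorke pairs in
constant--length substitution systems (Propositions 3.5, 3.8, 3.9 and Corollary
3.10 there). We prove these as well. Here we keep the outline of \cite{BDM}:
desubstitute, find a repeated pair of letters, and ask whether it can occur twice
in its own image. A similar alternative between one cycle and two appears in
\cite{FKY}. The gain is that one lemma replaces the case distinctions, and a
linear equation in the odometer replaces the study of ultimately periodic
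expansions. We do not revisit the separate example of \cite{BDM} over an
irrational rotation.

Section \ref{prel} fixes notation and Section \ref{subst} deals with
substitutions. The main theorem is proved in Section \ref{count}, which can be
read immediately after Subsection \ref{odo}. In Section \ref{limit} we check that
our system is conjugate to the one in \cite{BDM}.

\section{Preliminaries about odometers and substitutions}\label{prel}

\subsection{Odometers}\label{odo}
Let $\N=\{0,1,2,\dots\}$. For $p\ge2$, let $\OO_p$ be the compact ring of
$p$--adic integers $z=\sum_{i\ge0}z_ip^i$, $0\le z_i<p$. Digits are always read
in the order $z_0,z_1,\dots$. They are eventually $0$ exactly when $z\in\N$, and
eventually $p-1$ exactly when $z$ is a negative integer. The
\emph{$p$--odometer} is the map $z\mapsto z+1$ on $\OO_p$. It is a minimal
isometry. Hence, in any extension of it, two proximal points lie in the same
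fibre, and so does every scrambled set.

On every space of sequences $T$ denotes the shift, $(Tx)_k=x_{k+1}$, and we write
$x(i,j)=x_i\dots x_j$.

\subsection{Constant--length substitutions}
Let $A$ be a finite alphabet. A \emph{substitution of constant length} $p\geq2$
is a map $\tau:A\to A^p$. It acts on words and sequences by concatenation, with
$\tau(x_0)$ starting at coordinate $0$ of $\tau(x)$. It is \emph{primitive} if
for some $n$ every word $\tau^n(a)$ contains every letter. In that case the
subshift $X_\tau\subseteq A^\Z$, whose words are the sub--words of the
$\tau^n(a)$, is minimal \cite{Qu}. The following recognizability theorem is
needed in Section \ref{subst} only.

\begin{theorem}[Moss\'e \cite{Mo1,Mo2}]\label{mosse}
If $\tau$ is primitive of constant length $p$ and $X_\tau$ is infinite, every
$x\in X_\tau$ has exactly one representation $x=T^r\tau(x')$ with $0\le r<p$ and
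$x'\in X_\tau$.
\end{theorem}

Applying it to $\tau^n$, write $x=T^{r_n}\tau^n(x^{(n)})$ with
$0\le r_n=r_n(x)<p^n$. Thus
\begin{equation}\label{block}
x(-r_n,\,p^n-r_n-1)=\tau^n(x^{(n)}_0).
\end{equation}
The level sets of $r_n$ are closed, so $r_n$ is continuous. By uniqueness,
$r_n(Tx)\equiv r_n(x)+1 \pmod{p^n}$, $(x^{(n)})^{(k)}=x^{(n+k)}$ and
$r_{n+k}(x)=r_n(x)+p^nr_k(x^{(n)})$. Therefore $\pi(x)=\lim r_n(x)\in\OO_p$
defines a factor map onto the odometer, $r_n(x)$ is the residue of $\pi(x)$
modulo $p^n$, and
\begin{equation}\label{scale}
\pi(x)=r_n(x)+p^n\pi(x^{(n)}).
\end{equation}

Call $x$ \emph{good} if $\pi(x)$ is not a negative integer. Every orbit contains
good points, and by \eqref{scale} all the $x^{(n)}$ are good when $x$ is. The
sequence $p^n-r_n$ is non--decreasing, and if it stops at a value $k$ then
$\pi(x)=-k$. So $p^n-r_n\to\infty$ for good $x$.

\section{Li--Yorke pairs and loops of a substitution}\label{subst}

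In this section $\tau$ is primitive of constant length $p$, and $X_\tau$ is
infinite.

\begin{proposition}\label{finite}
The fibres of $\pi$ have at most $|A|^3$ points, and the scrambled sets of
$X_\tau$ have at most $|A|$ points.
\end{proposition}

\begin{proof}
Within a fibre $r_n$ is constant, so $x^{(n)}(-1,1)$ determines $x(-p^n,p^n)$.
For large $n$ these three letters therefore separate the points of any given
finite subset of the fibre. A scrambled set lies in a fibre, and after a shift
its points are good. Any two of them differ at some positive coordinate, so by
\eqref{block} the single letter $x_0^{(n)}$ separates them for large $n$.
\end{proof}

From now on $\tau$ is also one--to--one on letters, as in the criteria of
\cite{BDM}. We view a pair $\xi=(x,y)$ as a sequence over the alphabet $A^2$, on
which $\tau$ and $T$ act componentwise. A letter $(a,b)$ is a \emph{coincidence}
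if $a=b$. Since $\tau$ is one--to--one, $\tau^n(c)$ consists only of coincidences
if and only if $c\in A^2$ is a coincidence. A pair $\xi$ is Li--Yorke exactly
when its right half $\xi(0,\infty)$ contains infinitely many non--coincidences
and arbitrarily long runs of coincidences. In that case $\pi(x)=\pi(y)$, so
$\pi(\xi)$, $r_n(\xi)$, $\xi^{(n)}$ and goodness make sense, and \eqref{block}
and \eqref{scale} hold for $\xi$.

\begin{definition}
A word over $A^2$ is \emph{mixed} if it contains both a coincidence and a
non--coincidence. A \emph{loop} at $c\in A^2$ is a pair of integers $(m,j)$ such
that
$$\tau^m(c)=u\,c\,v,\qquad |u|=j,\qquad v\text{ is mixed}.$$
The loop is \emph{double} if its \emph{tail} $v$ contains $c$.
\end{definition}

A letter that has a loop is necessarily a non--coincidence. So the existence of a
loop is the condition of \cite[Proposition 3.5]{BDM}, and the existence of a
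double loop is the condition of \cite[Proposition 3.8]{BDM}.

\begin{lemma}\label{loops}
For every good Li--Yorke pair $\xi$ there are $c\in A^2$ and $n\in\N$ such that
$(k,r_k(\xi^{(n)}))$ is a loop at $c$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Some letter $c$ equals $\xi_0^{(n)}$ for infinitely many $n$. Fix one of these
$n$ and put $\eta=\xi^{(n)}$. Among the blocks $\tau^n(\eta_i)$, $i\ge1$, of
$\xi$, one contains a non--coincidence and another lies inside a run of
coincidences. Hence all long prefixes of $\eta(1,\infty)$ are mixed. For
infinitely many $k$ we have $\eta_0^{(k)}=c=\eta_0$, and then \eqref{block} reads
$\tau^k(c)=ucv$ with $|u|=r_k(\eta)$ and $v$ a prefix of $\eta(1,\infty)$. As
$\eta$ is good, $|v|\to\infty$.
\end{proof}

\begin{proposition}\label{exist}
$X_\tau$ has a Li--Yorke pair if and only if $\tau$ has a loop.
\end{proposition}

\begin{proof}
Lemma \ref{loops} gives necessity. Conversely, let $\tau^m(c)=ucv$ with $v$
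mixed. The word
\begin{equation}\label{wn}
w_n=c\,v\,\tau^m(v)\cdots\tau^{(n-1)m}(v)
\end{equation}
is a suffix of $\tau^{nm}(c)$, so both its components are words of $X_\tau$. By
compactness there is $\xi\in X_\tau^2$ whose right half begins with every $w_n$.
Each $\tau^{nm}(v)$ contains a non--coincidence and a run of $p^{nm}$
coincidences, so $\xi$ is Li--Yorke.
\end{proof}

\begin{proposition}\label{many}
The following are equivalent.
\begin{enumerate}
\item $\tau$ has a double loop.
\item $X_\tau$ has a strong Li--Yorke pair.
\item $X_\tau$ has uncountably many orbits of strong Li--Yorke pairs.
\item $X_\tau$ has uncountably many Li--Yorke pairs.
\item $X_\tau$ has infinitely many orbits of Li--Yorke pairs.
\end{enumerate}
In particular the set of orbits of Li--Yorke pairs is finite or uncountable.
\end{proposition}

\begin{proof}
Write $\omega(\xi)$ for the set of limit points of $T^t\xi$ as $t\to+\infty$.

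(1)$\Rightarrow$(2). Build $\xi$ from a double loop as in \eqref{wn}. Since $v$
contains $c$, the word $w_n$ occurs in $\tau^{nm}(v)$, hence in $\xi$ at a
position $t_n\ge|w_n|$. A limit point $\eta$ of $(T^{t_n}\xi)$ has the same right
half as $\xi$. So $\eta$ is Li--Yorke, and $\eta\in\omega(\xi)=\omega(\eta)$.

(2)$\Rightarrow$(3). This is Akin's argument, as reported in \cite{BDM}. If
$\eta$ is a strong Li--Yorke pair, it is recurrent and not periodic, so
$K=\omega(\eta)$ has no isolated point. The points $\zeta\in K$ with
$\omega(\zeta)=K$ form a $G_\delta$ set containing the orbit of $\eta$, which is
dense in $K$. By Baire's theorem there are uncountably many of them. They are
recurrent, and they are Li--Yorke because $K$ meets both the diagonal and its
complement.

(3)$\Rightarrow$(4)$\Rightarrow$(5) holds because orbits are countable.

(5)$\Rightarrow$(1). Suppose there is no double loop. Then any two loops $(m,j)$
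and $(k,r)$ at the same letter $c$ satisfy
\begin{equation}\label{commute}
jp^k+r=rp^m+j.
\end{equation}
Indeed, $c$ occurs at both these positions of
$\tau^k(\tau^m(c))=\tau^m(\tau^k(c))$, each time with a coincidence somewhere to
its right. If the positions were different, the smaller one would give a double
loop.

For each letter that has a loop fix one such loop $(m,j)$, and let $M$ be the
product of the corresponding numbers $p^m-1$. Given a good Li--Yorke pair $\xi$,
take $c$ and $n$ from Lemma \ref{loops}. Apply \eqref{commute} to the loop fixed
at $c$ and to the loops $(k,r_k(\xi^{(n)}))$. Letting $k\to\infty$ we get, in
$\OO_p$,
$$\pi(\xi^{(n)})=p^m\pi(\xi^{(n)})+j.$$
By \eqref{scale}, $M\pi(\xi)\in\Z$. As $M$ is invertible in $\OO_p$, every orbit
of Li--Yorke pairs thus meets the fibre over one of the points $i/M$,
$0\le i<M$. These fibres are finite by Proposition \ref{finite}, so (5) fails.
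\end{proof}

\section{A minimal system with countable scrambled sets}\label{count}

Let $\Nb=\N\cup\{\infty\}$ be the one--point compactification of $\N$. For
$z\in\OO_3$ put
$$f(z)=\text{the number of digits $2$ of $z$ before its first digit $1$}\ \in\Nb,$$
where all the digits $2$ are counted if $z$ has no digit $1$. Let $C$ be the set
of those $k\in\N$ that have no digit $1$. Directly from the definition, for
integers $0\le k<3^n$ and for $t\in\OO_3$,
\begin{equation}\label{digits}
f(k+3^nt)=\begin{cases}f(k)+f(t)&\text{if }k\in C,\\
f(k)&\text{if }k\notin C.\end{cases}
\end{equation}
Moreover $f$ is continuous at every $z\notin\N$. Indeed, either $z$ has a digit
$1$, and $f$ is constant near $z$; or $z$ has no digit $1$ and infinitely many
digits $2$, and $f$ tends to $\infty=f(z)$ at $z$.

Put $\varphi(z)=(f(z+k))_{k\in\Z}$ and let $X$ be the closure in
$\OO_3\times\Nb^{\,\Z}$ of
$$G=\{(z,\varphi(z)):z\in\OO_3\setminus\Z\}.$$
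The homeomorphism $F(z,x)=(z+1,Tx)$ preserves $G$ and $X$, and $\pi(z,x)=z$ is a
factor map from $(X,F)$ onto the $3$--odometer. By continuity of $f$,
\begin{equation}\label{forced}
(z,x)\in X\ \text{ and }\ z+k\notin\N\quad\Longrightarrow\quad x_k=f(z+k).
\end{equation}
Finally, for $a\in\Nb$ define $x^a\in\Nb^{\,\Z}$ by
$$x^a_k=\begin{cases}f(k)+a&\text{if }k\in C,\\
f(k)&\text{if }k\in\Z\setminus C.\end{cases}$$

\begin{lemma}\label{fibres}
If $z\notin\Z$, the fibre $\pi^{-1}(z)$ is the single point $(z,\varphi(z))$. The
fibre over $0$ is $S=\{(0,x^a):a\in\Nb\}$, and the fibre over $k\in\Z$ is
$F^kS$.
\end{lemma}

\begin{proof}
The first claim is contained in \eqref{forced}, and the third follows from the
second. For the second, let $(z^j)$ be a sequence in $\OO_3\setminus\Z$ with
$z^j\to0$ and $f(z^j)\to a$. We claim that $f(z^j+k)\to x^a_k$ for every $k$. For
$k<0$ this is continuity of $f$. For $0\le k<3^n$ it is \eqref{digits}, because
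eventually $z^j=3^nt^j$, and $f(t^j)=f(z^j)$. So $\varphi(z^j)\to x^a$.

Every point $(0,x)\in X$ is a limit of this kind, with $a=x_0$. Conversely every
$a\in\Nb$ arises: take $z^j=3^jt$, where the digits of $t$ are $a$ twos followed
by $111\dots$ if $a$ is finite, and $2020\dots$ if $a=\infty$.
\end{proof}

\begin{theorem}\label{main}
The system $(X,F)$ is minimal, has zero entropy, and is an at most
countable--to--one extension of the $3$--odometer. The countably infinite set $S$
is scrambled, and every scrambled set with more than one point is contained in
some $F^kS$, $k\in\Z$. In particular no scrambled set is uncountable.
\end{theorem}

\begin{proof}
A non--empty closed invariant subset of $X$ projects onto $\OO_3$. By Lemma
\ref{fibres} it contains $G$, so it is $X$.

Let $a\ne b$. The sequences $x^a$ and $x^b$ agree on every interval
$[3^n,2\cdot3^n)$, since all integers there have a digit $1$. At every coordinate
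$2\cdot3^n$ they take the distinct values $a+1$ and $b+1$. So $(0,x^a)$ and
$(0,x^b)$ are proximal and not asymptotic, and $S$ is scrambled. Any scrambled
set lies in a fibre of $\pi$, and Lemma \ref{fibres} lists the fibres.

An invariant probability measure gives the same mass, hence mass zero, to the
disjoint sets $F^kS$. It is therefore carried by $G$, on which $\pi$ has a
continuous inverse, and it has zero entropy like the odometer. By the variational
principle the topological entropy is zero.
\end{proof}

We have also found that the Li--Yorke pairs of $(X,F)$ are exactly the pairs of
distinct points in a common fibre. Since all fibres consist of proximal points,
the $3$--odometer is the maximal equicontinuous factor.

\section{The example as an inverse limit}\label{limit}

Theorem \ref{main} is complete as it stands. It remains to see that it describes
the very system of \cite{BDM}. For $n\ge1$ consider the primitive substitution
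$$\tau_n(a)=a\;0\;\min(a+1,n)\qquad\text{on }\{0,\dots,n\}.$$
The system of \cite[Section 4]{BDM} is the inverse limit of the $X_{\tau_n}$
under the maps that replace the letter $n+1$ by $n$. Define
$\theta_n:X\to\{0,\dots,n\}^\Z$ by $\theta_n(z,x)=(\min(x_k,n))_{k\in\Z}$.

\begin{proposition}
Each $\theta_n$ is a factor map onto $X_{\tau_n}$, and $\theta_n(z,x)$ determines
$z$. The map $(\theta_n)_{n\ge1}$ is a conjugacy from $(X,F)$ onto the inverse
limit of the $X_{\tau_n}$.
\end{proposition}

\begin{proof}
We have $f(3k)=f(k)$, $f(3k+1)=0$ and $f(3k+2)=f(k)+1$. So the right half of
$\theta_n(0,x^0)$ is fixed by $\tau_n$, and begins with $\tau_n^j(0)$ for all
$j$. The minimal subshift $\theta_n(X)$ therefore contains $X_{\tau_n}$, and is
equal to it.

Let $(z,x),(z',x')\in X$ with $z\ne z'$. Exchanging them if necessary,
$z'-z\equiv3^i\pmod{3^{i+1}}$ for some $i$. Choose $k$ with
$z+k\equiv3^i\pmod{3^{i+1}}$, and so negative that $z+k,\,z'+k\notin\N$. The
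first non--zero digits of $z+k$ and $z'+k$ are $1$ and $2$ respectively. By
\eqref{forced}, $x_k=0$ and $x'_k\ge1$, so $\theta_n(z,x)\ne\theta_n(z',x')$.

The $\theta_n$ together obviously determine $x$, so $(\theta_n)_{n\geq 1}$ is
one--to--one. It is onto because, for $(y_n)$ in the inverse limit, the sets
$\theta_n^{-1}(y_n)$ are non--empty, compact and decreasing.
\end{proof}

\noindent{\bf Example.} The same computation produces scrambled sets of every
finite size. By the proposition $\pi$ factors through $X_{\tau_n}$. The fibres of
$X_{\tau_n}$ over the odometer are thus singletons or shifts of
$\{y^0,\dots,y^n\}$, where $y^a=\theta_n(0,x^a)$. The points $y^0,\dots,y^{n-1}$
agree on the intervals $[3^j,2\cdot3^j)$ and take the distinct values
$1,\dots,n$ at each coordinate $2\cdot3^j$, while $y^{n-1}$ and $y^n$ differ only
at coordinate $0$. So for $n\ge2$ the largest scrambled sets of $X_{\tau_n}$ have
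exactly $n$ points.

\begin{thebibliography}{BGKM}

\bibitem[BDM]{BDM} F. Blanchard, F. Durand, A. Maass, \emph{Constant-length
substitutions and countable scrambled sets}, Nonlinearity 17 (2004), 817--833.
Numbering refers to arXiv:0808.0866.

\bibitem[BGKM]{BGKM} F. Blanchard, E. Glasner, S. Kolyada, A. Maass, \emph{On
Li--Yorke pairs}, J. Reine Angew. Math. 547 (2002), 51--68.

\bibitem[BHS]{BHS} F. Blanchard, W. Huang, L. Snoha, \emph{Topological size of
scrambled sets}, Colloq. Math. 110 (2008), 293--361.

\bibitem[Co]{Co} A. Cobham, \emph{Uniform tag sequences}, Math. Systems Theory 6
(1972), 164--192.

\bibitem[DD]{DD} T. Downarowicz, F. Durand, \emph{Factors of Toeplitz flows and
other almost $1$--$1$ extensions over group rotations}, Math. Scand. 90 (2002),
57--72.

\bibitem[DOP]{DOP} F. Durand, N. Ormes, S. Petite, \emph{Self-induced systems},
arXiv:1511.01320.

\bibitem[FKY]{FKY} G. Fuhrmann, J. Kellendonk, R. Yassawi, \emph{Tame or wild
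Toeplitz shifts}, arXiv:2010.11128.

\bibitem[Ha]{Ha} J. Hant\'akov\'a, \emph{Li--Yorke sensitivity does not imply
Li--Yorke chaos}, arXiv:1711.10763.

\bibitem[HY]{HY} W. Huang, X. Ye, \emph{Homeomorphisms with the whole compacta
being scrambled sets}, Ergodic Theory Dynam. Systems 21 (2001), 77--91.

\bibitem[LY]{LY} T.-Y. Li, J. A. Yorke, \emph{Period three implies chaos}, Amer.
Math. Monthly 82 (1975), 985--992.

\bibitem[MRW]{MRW} N. Ma\~nibo, D. Rust, J. J. Walton, \emph{Substitutions on
compact alphabets}, arXiv:2204.07516.

\bibitem[Mo1]{Mo1} B. Moss\'e, \emph{Puissances de mots et reconnaissabilit\'e
des points fixes d'une substitution}, Theoret. Comput. Sci. 99 (1992), 327--334.

\bibitem[Mo2]{Mo2} B. Moss\'e, \emph{Reconnaissabilit\'e des substitutions et
complexit\'e des suites automatiques}, Bull. Soc. Math. France 124 (1996),
329--346.

\bibitem[Qu]{Qu} M. Queff\'elec, \emph{Substitution dynamical systems: spectral
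analysis}, Lecture Notes in Math. 1294, Springer, 1987.

\bibitem[RS]{RS} S. Ruette, L. Snoha, \emph{For graph maps, one scrambled pair
implies Li--Yorke chaos}, Proc. Amer. Math. Soc. 142 (2014), 2087--2100.

\end{thebibliography}

\end{document}
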